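\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Th}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CA}{{\mathcal A}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\DZ}{{\mathbb Z}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}

\begin{document}

\title[An inverse for the shift functor]{An inverse for the shift functor on subquotients of the modular category $\CO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fiebig's periodicity theorem for the subquotients $\CO_{[K]}$ of the category $\CO$ of a hyperalgebra in characteristic $p$. If $K\cap(K+p^l\eta)=\emptyset$ for all $\eta>0$, then tensoring with the Frobenius twist $L(\gamma)^{[l]}$ is an equivalence $\CO_{[K]}\to\CO_{[K+p^l\gamma]}$, because tensoring with $L(-\gamma)^{[l]}$ is inverse to it. This is verified by comparing weights, and it holds for every weight $\gamma$, dominant or not.
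\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split connected reductive group over a field $k$ of characteristic $p>0$. Twisting a representation $l$ times by the Frobenius endomorphism multiplies its weights by $p^l$, and this is the source of many periodic patterns in the representation theory of $G$. The classical example is Steinberg's tensor product theorem: if $\lambda$ is $p^l$-restricted and $\gamma$ is dominant, then tensoring with the twisted simple module $L(\gamma)^{[l]}$ turns $L(\lambda)$ into $L(\lambda+p^l\gamma)$.

In \cite{F}, Fiebig showed that the same operation identifies entire categories. His setting is the category $\CO$ of the hyperalgebra of $G$, which contains a simple module $L(\lambda)$ for each element $\lambda$ of the weight lattice $X$. A locally closed subset $K$ of $X$ can be written as $J\setminus J'$, where $J'\subset J$ are stable under passing to smaller weights. The subquotient $\CO_{[K]}$ is the category $\CO^J$ of modules with weights in $J$, taken modulo those with weights in $J'$. The purpose of this note is to give a short proof of the following.

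\begin{Th}
Let $K\subset X$ be locally closed, and let $l>0$ be an integer with $K\cap(K+p^l\eta)=\emptyset$ for every weight $\eta>0$. Then, for every $\gamma\in X$, the functors $(\cdot)\otimes L(\gamma)^{[l]}$ and $(\cdot)\otimes L(-\gamma)^{[l]}$ induce mutually inverse equivalences between $\CO_{[K]}$ and $\CO_{[K+p^l\gamma]}$.
\end{Th}

The main theorem of \cite{F} asserts that the first functor is an equivalence when $\gamma$ is dominant and $K$ is quasi-bounded. Neither assumption plays a role here.

The argument is quickly described. There are homomorphisms
$$
L(\gamma)\otimes L(-\gamma)\longleftarrow\Delta(0)\longrightarrow k
$$
out of the Verma module $\Delta(0)$ whose kernels and cokernels only have weights $<0$. We twist them $l$ times and tensor with a module in $\CO^J$. By the condition on $K$, the new kernels and cokernels have their weights in $J'$. So both maps become invertible in $\CO_{[K]}$, and the composition of our two functors is isomorphic to the identity.

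The proof in \cite{F} builds the inverse from the finite dimensional dual of $L(\gamma)^{[l]}$. Tensoring with this dual produces weights that are too high, and these have to be removed by a truncation functor that is not exact in general. The equivalence is therefore first established for modules with a Verma flag, and then carried over to $\CO_{[K]}$ by means of projective covers in $\CO^J$. For finite $K$, another route is provided by Zhu \cite[Theorem 1.1 and Section 2.4]{Z}, who identifies the finite length part of $\CO_{[K]}$ with a subquotient of the category of $G_lT$-modules ($G_l$ is the Frobenius kernel, $T$ a maximal torus) and compares the shift with tensoring by a character. That identification uses the projective objects of \cite{F} and PBW bases of their endomorphism algebras.

Our contribution is to replace the dual, which has \emph{lowest} weight $-p^l\gamma$, by the module $L(-\gamma)^{[l]}$, which has \emph{highest} weight $-p^l\gamma$. It is usually infinite dimensional, but tensoring with it is exact and produces no unwanted weights. Truncation functors, Verma flags, projective objects and Frobenius kernels are then not needed.

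Some of the ingredients have appeared before. The categories $\CO_{[K]}$ and the reformulation of the condition on $K$ that underlies Lemma \ref{lemma-weights} are due to Fiebig. Frobenius twists of infinite dimensional simple modules occur in Andersen's version of Steinberg's theorem for $\CO$, and a weight count similar to ours is applied to their characters in \cite[Sections 3.6 and 3.7]{A}. In characteristic $0$, tensoring with infinite dimensional objects of $\CO$ was studied by K{\aa}hrstr\"om \cite{Ka}. We use no result from these papers. The proof relies only on the basic structure of the hyperalgebra and on the formal properties of Serre quotients, both of which are recalled below.

\section{The hyperalgebra and its category $\CO$}

This section fixes notation and collects standard facts. Let $T$ be a split maximal torus of $G$ with character lattice $X$, and let $R^+\subset X$ be a system of positive roots. We write $\mu\le\lambda$ if $\lambda-\mu$ is a (possibly empty) sum of positive roots.

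\subsection{The hyperalgebra}
Let $U$ be the algebra of distributions of $G$. If $G$ is semisimple and simply connected, which is the case worked out in \cite{F}, then $U$ is obtained from Kostant's integral form by base change to $k$. Fix a basis $h_1,\dots,h_r$ of the cocharacter lattice of $T$. We need the following facts (see \cite[I.7, I.9, II.1.12]{J}).

\begin{itemize}
\item The divided powers $f_\alpha^{(n)}$, the elements $\binom{h_i}{n}$, and the divided powers $e_\alpha^{(n)}$, where $\alpha\in R^+$ and $n\ge0$, generate subalgebras $U^-$, $U^0$ and $U^+$, respectively. The multiplication map $U^-\otimes U^0\otimes U^+\to U$ is bijective, and $U^0U^+$ is a subalgebra.
\item $U$ is a Hopf algebra. If $(x_n)_{n\ge0}$ is one of the sequences $f_\alpha^{(n)}$, $\binom{h_i}{n}$, $e_\alpha^{(n)}$, then the coproduct of $x_n$ is $\sum_{a+b=n}x_a\otimes x_b$, and the counit vanishes on $x_n$ for $n>0$.
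\item The Frobenius endomorphism of $G$ induces a Hopf algebra endomorphism $\Fr$ of $U$. It sends $x_n$ to $x_{n/p}$ if $p$ divides $n$, and to $0$ otherwise.
\end{itemize}

\subsection{The category $\CO$}
Each $\lambda\in X$ determines a character $\chi_\lambda$ of $U^0$ by the formula
$$
\sum_{n\ge0}\chi_\lambda\left(\tbinom{h_i}{n}\right)t^n=(1+t)^{\lgl\lambda,h_i\rgl}\in k[[t]],
$$
and these characters are pairwise distinct. For a $U$-module $M$ let $M_\lambda$ be the subspace on which $U^0$ acts through $\chi_\lambda$. The \emph{weights} of $M$ are the $\lambda$ with $M_\lambda\ne0$. The operator $e_\alpha^{(n)}$ maps $M_\lambda$ into $M_{\lambda+n\alpha}$, and $f_\alpha^{(n)}$ maps it into $M_{\lambda-n\alpha}$.

\begin{definition}
A $U$-module $M$ belongs to $\CO$ if $M=\bigoplus_{\lambda\in X}M_\lambda$ and $U^+m$ is finite dimensional for each $m\in M$. The morphisms in $\CO$ are all $U$-linear maps.
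\end{definition}

This is the category studied in \cite{F}. In particular, its objects need not be finitely generated. It is closed under taking submodules and quotients, and so it is abelian.

\subsection{Tensor products and Frobenius twists}
Tensor products are taken over $k$, and $k$ also denotes the trivial $U$-module. We write $N^{[l]}$ for the pullback of a $U$-module $N$ along $\Fr^l$. As $\Fr$ is a homomorphism of Hopf algebras, we have $(M\otimes N)^{[l]}=M^{[l]}\otimes N^{[l]}$ and $k^{[l]}=k$.

\begin{lemma}\label{lemma-tensor}
Let $M$ and $N$ be objects in $\CO$ and $l\ge0$. Then $M\otimes N^{[l]}$ is an object in $\CO$, with weight spaces
$$
(M\otimes N^{[l]})_\mu=\bigoplus_{\lambda+p^l\nu=\mu}M_\lambda\otimes N_\nu.
$$
The functor $(M,N)\mapsto M\otimes N^{[l]}$ is exact in each variable.
\end{lemma}

\begin{proof}
For $a,b\in\DZ$ we have $(1+t)^a(1+t^{p^l})^b=(1+t)^{a+p^lb}$ in $k[[t]]$. By the formulas for the coproduct and for $\Fr$, this means that $U^0$ acts on $M_\lambda\otimes N_\nu$ through $\chi_{\lambda+p^l\nu}$, which gives the weight decomposition. The same formulas show that the tensor product of finite dimensional $U^+$-submodules of $M$ and of $N$ is a $U^+$-submodule of $M\otimes N^{[l]}$, and every vector lies in such a subspace. Exactness can be checked on the underlying vector spaces, where it is clear.
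\end{proof}

\subsection{Highest weight modules}
For $\lambda\in X$ let $k_\lambda$ be the one-dimensional $U^0U^+$-module of weight $\lambda$, and let $\Delta(\lambda)=U\otimes_{U^0U^+}k_\lambda$ be the Verma module. A proper submodule of $\Delta(\lambda)$ does not have $\lambda$ as a weight, so $\Delta(\lambda)$ has a unique simple quotient $L(\lambda)$. Both $\Delta(\lambda)$ and $L(\lambda)$ lie in $\CO$, their weights are $\le\lambda$, and their $\lambda$-weight spaces are one-dimensional.

\begin{lemma}\label{lemma-roof}
For each $\gamma\in X$ there are homomorphisms
$$
L(\gamma)\otimes L(-\gamma)\xleftarrow{\ a\ }\Delta(0)\xrightarrow{\ b\ }k
$$
in $\CO$ such that all weights of the kernels and cokernels of $a$ and $b$ are $<0$.
\end{lemma}

\begin{proof}
Let $E$ be either $L(\gamma)\otimes L(-\gamma)$ or $k$. The weights of $E$ are $\le0$ and $\dim_kE_0=1$, by Lemma \ref{lemma-tensor}. A non-zero vector $v\in E_0$ is therefore annihilated by all $e_\alpha^{(n)}$ with $n>0$, so $u\otimes1\mapsto uv$ is a homomorphism $\Delta(0)\to E$. It is bijective on the $0$-weight spaces, and all other weights of $\Delta(0)$ and of $E$ are $<0$.
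\end{proof}

\section{Subquotients and shift functors}

Let $\CA$ be an abelian category and $\CN$ a Serre subcategory, i.e.\ a non-empty full subcategory closed under subobjects, quotients and extensions. The quotient $\CA/\CN$ has the same objects as $\CA$, and
$$
\Hom_{\CA/\CN}(M,N)=\varinjlim\Hom_\CA(M',N/N'),
$$
the limit being taken over the subobjects $M'\subset M$ and $N'\subset N$ for which $M/M'$ and $N'$ lie in $\CN$. The quotient functor $\bT\colon\CA\to\CA/\CN$ is the identity on objects.

\begin{theorem}[{\cite[Chapitre III, \S1]{G}}]\label{thm-Gabriel}
The category $\CA/\CN$ is abelian and $\bT$ is exact. Moreover, the following holds.
\begin{enumerate}
\item For a morphism $f$ in $\CA$, the morphism $\bT f$ is invertible if and only if the kernel and the cokernel of $f$ lie in $\CN$.
\item An exact functor from $\CA$ to an abelian category that annihilates $\CN$ factors uniquely through $\bT$.
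\end{enumerate}
\end{theorem}

We also need the following formal observation.

\begin{lemma}\label{lemma-descent}
Let $F$ and $F'$ be functors on $\CA/\CN$ with the same target. If $F\circ\bT\cong F'\circ\bT$, then $F\cong F'$.
\end{lemma}

\begin{proof}
We are given isomorphisms $FM\to F'M$ that are natural with respect to all morphisms of the form $\bT f$, and hence also with respect to their inverses, when these exist. The morphism $M\to N$ represented by $f\colon M'\to N/N'$ equals $(\bT q)^{-1}\circ\bT f\circ(\bT i)^{-1}$, where $i\colon M'\to M$ and $q\colon N\to N/N'$ are the canonical maps. So naturality holds for all morphisms.
\end{proof}

\subsection{The subquotient attached to a locally closed set}
We use the terminology of \cite{F}. A set $J\subset X$ is \emph{open} if it contains, along with any $\lambda$, all $\mu\le\lambda$. A set $K\subset X$ is \emph{locally closed} if it contains every weight that lies between two of its elements. For open $J$, let $\CO^J\subset\CO$ be the full subcategory of modules whose weights lie in $J$. It is a Serre subcategory, since taking weight spaces is exact.

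\begin{definition}
Let $K=J\setminus J'$ with open sets $J'\subset J$. We set $\CO_{[K]}:=\CO^J/\CO^{J'}$.
\end{definition}

Every locally closed set $K$ is of this form: the sets
$$
J_0=\{\mu\in X\mid\mu\le\lambda\text{ for some }\lambda\in K\},\qquad J_0'=J_0\setminus K
$$
are open. We will prove the main theorem for an arbitrary pair $(J,J')$, so the next result serves only to justify the notation.

\begin{proposition}\label{prop-indep}
Let $K=J\setminus J'$ with open sets $J'\subset J$. The inclusion $\CO^{J_0}\subset\CO^J$ induces an equivalence $\CO^{J_0}/\CO^{J_0'}\to\CO^J/\CO^{J'}$.
\end{proposition}

\begin{proof}
We have $J_0\subset J$ and $J_0'=J_0\cap J'$. So a submodule or quotient of an object of $\CO^{J_0}$ lies in $\CO^{J'}$ if and only if it lies in $\CO^{J_0'}$. For objects of $\CO^{J_0}$, the homomorphisms in the two quotient categories are hence given by the same direct limit, and the functor is fully faithful.

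Let $M$ be an object in $\CO^J$ and set $V=\bigoplus_{\lambda\in K}M_\lambda$. An element of $J$ that lies above an element of $K$ is in $K$, as $J'$ is open. Hence $V$ is stable under $U^0U^+$, and the submodule $UV=U^-V$ lies in $\CO^{J_0}$. The quotient $M/UV$ has no weight in $K$, so it lies in $\CO^{J'}$. Thus $M\cong UV$ in $\CO^J/\CO^{J'}$, and the functor is essentially surjective.
\end{proof}

\subsection{The shift functors}
From now on we fix open sets $J'\subset J$ and an integer $l>0$, and we set $K=J\setminus J'$. The condition in the main theorem is
\begin{equation}\tag{$\ast$}
K\cap(K+p^l\eta)=\emptyset\quad\text{for all $\eta>0$.}
\end{equation}

\begin{lemma}\label{lemma-weights}
Let $M$ be an object in $\CO^J$ and $N$ an object in $\CO$.
\begin{enumerate}
\item If $\gamma\in X$ and all weights of $N$ are $\le\gamma$, then $M\otimes N^{[l]}$ lies in $\CO^{J+p^l\gamma}$.
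\item If $(\ast)$ holds and all weights of $N$ are $<0$, then $M\otimes N^{[l]}$ lies in $\CO^{J'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma-tensor}, a weight of $M\otimes N^{[l]}$ has the form $\mu=\lambda+p^l\nu$, where $\lambda\in J$ and $\nu$ is a weight of $N$. In case (1) we have $\mu-p^l\gamma\le\lambda$, so $\mu-p^l\gamma\in J$.

In case (2) we have $\mu<\lambda$, so $\mu\in J$. Suppose that $\mu\notin J'$. As $J'$ is open, also $\lambda\notin J'$. Then both $\mu$ and $\lambda=\mu+p^l(-\nu)$ lie in $K$, which contradicts $(\ast)$.
\end{proof}

Let $\gamma\in X$ be arbitrary. By part (1), applied to $J$ and to $J'$, the exact functor $(\cdot)\otimes L(\gamma)^{[l]}$ sends $\CO^J$ to $\CO^{J+p^l\gamma}$ and $\CO^{J'}$ to $\CO^{J'+p^l\gamma}$. By Theorem \ref{thm-Gabriel} it induces a \emph{shift functor}
$$
\bZ_\gamma\colon\CO_{[K]}=\CO^J/\CO^{J'}\longrightarrow\CO^{J+p^l\gamma}/\CO^{J'+p^l\gamma}=\CO_{[K+p^l\gamma]}.
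$$
It commutes with the equivalences of Proposition \ref{prop-indep}, since these come from inclusions. As $\Fr$ is surjective, we have $L(\gamma)^{[l]}\cong L(p^l\gamma)$, so for dominant $\gamma$ this is the functor of \cite[Section 4.3]{F}. The same construction, for the weight $-\gamma$ and the pair $(J+p^l\gamma,J'+p^l\gamma)$, gives
$$
\bZ_{-\gamma}\colon\CO_{[K+p^l\gamma]}\longrightarrow\CO_{[K]}.
$$

\subsection{Periodicity}
We can now prove the theorem stated in the introduction.

\begin{theorem}
If $(\ast)$ holds, then $\bZ_\gamma$ and $\bZ_{-\gamma}$ are mutually inverse equivalences between $\CO_{[K]}$ and $\CO_{[K+p^l\gamma]}$ for every $\gamma\in X$.
\end{theorem}

\begin{proof}
Let $M$ be an object in $\CO^J$. We apply the exact functor $N\mapsto M\otimes N^{[l]}$ to the homomorphisms $a$ and $b$ of Lemma \ref{lemma-roof} and obtain homomorphisms
$$
M\otimes L(\gamma)^{[l]}\otimes L(-\gamma)^{[l]}\xleftarrow{\ \id_M\otimes a\ }M\otimes\Delta(0)^{[l]}\xrightarrow{\ \id_M\otimes b\ }M
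$$
that are natural in $M$. The three modules lie in $\CO^J$ by Lemma \ref{lemma-weights}(1). By exactness, each kernel and each cokernel of these two maps has the form $M\otimes N^{[l]}$, where all weights of $N$ are $<0$. So it lies in $\CO^{J'}$ by Lemma \ref{lemma-weights}(2). By Theorem \ref{thm-Gabriel}, both maps become invertible in $\CO_{[K]}$. Hence $\bT(\id_M\otimes b)\circ\bT(\id_M\otimes a)^{-1}$ defines an isomorphism of functors $\bZ_{-\gamma}\circ\bZ_\gamma\circ\bT\cong\bT$, and Lemma \ref{lemma-descent} yields
$$
\bZ_{-\gamma}\circ\bZ_\gamma\cong\id_{\CO_{[K]}}.
$$
Condition $(\ast)$ is unchanged when $K$ is translated. So we may replace $(J,J',\gamma)$ by $(J+p^l\gamma,J'+p^l\gamma,-\gamma)$ in the above, and we obtain $\bZ_\gamma\circ\bZ_{-\gamma}\cong\id_{\CO_{[K+p^l\gamma]}}$.
\end{proof}

\end{document}
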